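# Sampling formulas and a sharp limit theorem for the allelic partition of Galton–Watson processes with neutral mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Galton–Watson tree with neutral mutations, conditioned to have $n$ individuals and $k$ alleles. We refine Bertoin's description of its allelic tree and obtain an exact formula for the allelic partition of a sample. This yields a necessary and sufficient condition for the cluster sizes to converge to the Aldous–Pitman partition, for arbitrary reproduction laws and any $k\to\infty$. For a fixed law and $k\sim b\sqrt n$, we remove the assumption that the numbers of clone-children and mutant-children are independent. Under a mild arithmetic assumption, we characterize the laws for which Bertoin's limit theorem persists.

## 1. Introduction

Take a Galton–Watson population issued from one ancestor, in which each child is either a clone of its parent or a mutant bearing a new allele. Alleles have no effect on reproduction. The individuals sharing an allele form a *cluster*, and descent organizes the clusters into the *allelic tree*.

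The main theorem of Bertoin [5] expresses the law of this tree, and the joint law of the population size $T$ and the number of alleles $A$, through convolution powers of the reproduction law. Proposition 1 of [5] deduces that, given $T=n$ and $A=k\sim b\sqrt n$, the relative cluster sizes converge to a partition introduced by Aldous and Pitman [2]. That deduction requires the numbers of clone-children and mutant-children to be independent, and Bertoin suggests that it should hold more generally.

Later work has treated rare mutations in unconditioned populations [6, 10] and models with finitely many types [9, 12]. Scaling limits are known for trees and forests with prescribed degrees [7, 17, 18], and for trees conditioned on both their size and their number of leaves [13, 16]. When each child mutates independently, the problem reduces to cutting a conditioned tree at uniform edges, as in [2]. We know of no treatment of general dependence.

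Our first purpose is to strengthen the exact theorem of [5]. Theorem 1 gives the law of the allelic tree conditionally on all the offspring numbers. It also gives the joint law of $T$, $A$ and the allelic partition of a sample, a counterpart of the formula of Ewens [14].

Our second purpose is to find out exactly when the Aldous–Pitman partition arises. Theorem 2 answers this in terms of the conditioned offspring numbers, with no assumption on the reproduction law, and describes the limit of the allelic tree as well. Theorem 3, the main result, turns the answer into a necessary and sufficient condition on the law itself. The relevant variance is that of individuals with no mutant child. Some condition is unavoidable: if independence is simply deleted from the hypotheses of [5], the critical number of alleles can move from $n^{1/2}$ to $n^{2/3}$.

The exact results rest on the cycle lemma and Lagrange inversion, both classical in this area [19]. The limit theorems use an integral formula for the probability that sampled alleles are all different, and a truncated exponential tilting with two parameters.

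## 2. Exact laws for the allelic partition

### 2.1. Setting and notation

Let $\xi^{(c)}$ and $\xi^{(m)}$ be the numbers of clone-children and mutant-children of an individual, and put
$$\pi_{c,m}=\mathbb P(\xi^{(c)}=c,\ \xi^{(m)}=m),\qquad g(x,y)=\sum\pi_{c,m}x^cy^m .$$
We assume only that $\pi_{0,0}>0$, so the process may be supercritical. Trees are planar, with clones listed before their mutant siblings. We write $\mathbb P_{n,k}=\mathbb P(\,\cdot\mid T=n,A=k)$ and consider only pairs $(n,k)$ of positive probability.

Falling factorials are denoted by $(x)_r$. The letters $C$ and $\kappa$ denote positive constants which may change from line to line. Limits of random variables are in probability, and $\Rightarrow$ denotes convergence in law.

On $\{T=n\}$, label the individuals $1,\dots,n$ uniformly at random. Let $(c_i,m_i)$ be the offspring numbers of individual $i$, and call this sequence the *census*. We use the following form of the cycle lemma [19, Chapter 6].

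**Lemma 1.** *Let $d_1,\dots,d_j\ge0$ be integers with sum $j-a$, where $a\ge1$. There are $a\,(j-1)!$ ordered forests of $a$ planar trees on $\{1,\dots,j\}$ in which each $i$ has $d_i$ children. Depth-first listing maps them $a$-to-one onto the cyclic orders of $\{1,\dots,j\}$.*

Thus a census with $\sum(c_i+m_i)=n-1$ is shared by $(n-1)!$ labeled trees, each of probability $\prod_i\pi_{c_i,m_i}/n!$. This gives Bertoin's identity
$$\mathbb P(T=n,A=k)=\frac1n\,\pi^{*n}_{n-k,k-1}.\tag{1}$$
It also shows that under $\mathbb P_{n,k}$ the census is an i.i.d. sample from $\pi$ conditioned to have sum $(n-k,k-1)$. In particular, $\mathbb P_{n,k}$ is unchanged when $\pi_{c,m}$ is multiplied by $ax^cy^m$, with $a,x,y>0$.

### 2.2. The allelic tree and the alleles of a sample

We use the formal power series and the operator
$$q=1-\frac{x\,\partial_xg}{g},\qquad \mathcal D=\frac xq\,\partial_x .$$
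Individuals are sampled uniformly with replacement.

**Theorem 1.** (i) *Under $\mathbb P_{n,k}$ and given the census, the allelic partition equals $\{B_1,\dots,B_k\}$ with probability*
$$\frac{(k-1)!}{(n-1)!}\prod_{j=1}^k(|B_j|-1)!\ \mathbf 1\Big\{\sum_{i\in B_j}c_i=|B_j|-1\Big\}.$$
*Given the clusters and their genealogies, the $(k-1)!$ possible planar allelic trees are equally likely.*

(ii) *Fix a partition of $\{1,\dots,r\}$ with block sizes $r_1,\dots,r_j$. The probability that $T=n$, $A=k$ and a sample of size $r$ has this allelic partition is*
$$\frac{(k-1)_{j-1}}{n^r}\,[x^{n-k}y^{k-1}]\ g^n\,q\prod_{i=1}^j\frac{\mathcal D^{r_i}x}{x}.$$

(iii) *Under $\mathbb P_{n,k}$ and given the census, $r\ge2$ sampled individuals bear $r$ different alleles with probability*
$$H_r=\frac{(k-1)_{r-1}(n+r-1)_{r-1}}{n^{r-1}}\int_0^1\frac{t^{r-2}}{(r-2)!}\prod_{i=1}^n\big(1+(c_i-1)t\big)\,dt .$$

**Remarks.** 1. The case $r=1$ of (ii) is (1). Averaging (i) over the census shows that an allelic tree whose $j$th cluster has $n_j$ members and $\ell_j$ mutant-children has probability $\prod_jn_j^{-1}\pi^{*n_j}_{n_j-1,\ell_j}$. This is the law found in [5, Theorem 1].

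2. The law in (i) is a conditioned Ewens law. It is that of the cycles of a uniform permutation, given that $c_i-1$ sums to $-1$ on each cycle.

*Proof.* (i) A labeled tree with the given census amounts to three choices: a partition as in the statement, a planar tree with degrees $c_i$ on each block, and a planar tree on the $k$ blocks in which $B$ has $\sum_{i\in B}m_i$ children. Lemma 1 counts the last two choices.

(ii) Give a cluster the weight $\prod\pi_{c_i,m_i}$, taken over its members. The generating series $\phi(z,y)$ of clusters, with $z$ marking members and $y$ marking mutant-children, solves $\phi=zg(\phi,y)$.

List the clusters in uniform random order. A list of $k$ clusters with $k-1$ mutant-children in total can be assembled in $(k-1)!$ ways. It therefore has probability $1/k$ times the product of its weights, and the probability we seek is
$$\frac{(k)_j}{k\,n^r}\,[z^ny^{k-1}]\ \phi^{k-j}\prod_{i=1}^j(z\partial_z)^{r_i}\phi .$$
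Since $z\partial_z\phi=\phi/q(\phi,y)$, the operator $z\partial_z$ acts as $\mathcal D$ on series in $x=\phi$. We conclude by Lagrange inversion in the form $[z^n]F(\phi)=[x^n]F(x)g^nq$.

(iii) For $r$ singletons the series in (ii) is
$$g^nq^{1-r}=\sum_{j\ge0}\binom{j+r-2}{j}(x\partial_xg)^jg^{n-j},$$
and only the terms $j\le n$ contribute. Summing over all censuses with sum $(n-k,k-1)$, we get
$$\frac1n\sum H_r\prod_i\pi_{c_i,m_i}=\frac{(k-1)_{r-1}}{n^r}\sum\Big(\sum_{j=0}^n\binom{j+r-2}{j}c_1\cdots c_j\Big)\prod_i\pi_{c_i,m_i}.$$
By (i), $H_r$ is a symmetric function of the census that does not depend on $\pi$. The display is thus an identity between homogeneous polynomials in the $\pi_{c,m}$. Comparing coefficients gives
$$H_r=\frac{(k-1)_{r-1}}{n^{r-1}}\sum_{j=0}^n\binom{j+r-2}{j}\binom nj^{-1}e_j,$$
where $e_j$ is the $j$th elementary symmetric polynomial in $c_1,\dots,c_n$. It remains to use
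$$\binom{j+r-2}{j}\binom nj^{-1}=\frac{(n+r-1)_{r-1}}{(r-2)!}\int_0^1t^{j+r-2}(1-t)^{n-j}dt$$
and $\sum_je_jt^j(1-t)^{n-j}=\prod_i(1-t+c_it)$. ∎

## 3. An application of the sampling formula

Rank the clusters by decreasing size, breaking ties by their smallest labels. Let $n\Gamma_j$ be the size of the $j$th cluster and $M_j$ its number of mutant-children. Mass-partitions carry the supremum distance.

For $\tau>0$, let $\mathtt a^\tau$ be the ranked atoms of a Poisson measure on $(0,\infty)$ with intensity $(2\pi\tau^2a^3)^{-1/2}da$, conditioned to have sum $1$. Proposition 1 of [5] concerns (sub)critical laws with independent aperiodic coordinates. It states that $\Gamma\Rightarrow\mathtt a^{\sigma/b}$ when $k\sim b\sqrt n$, provided an exponential tilt of $\xi^{(c)}$ has mean $1$ and variance $\sigma^2<\infty$.

Let $\mathbf t$ be a rooted tree on a finite set $I$ of ranks, in which $j$ has $d_j$ children. We write $\mathbf t\subset\mathbb A$ if the allelic tree has the same root as $\mathbf t$ and contains its edges. Finally, set
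$$V=\sum_{i=1}^n(c_i-1)^2 .$$

**Theorem 2.** *Consider any sequence of triples $(\pi,n,k)$ with $k\to\infty$. Under $\mathbb P_{n,k}$:*

(i) *$\Gamma_1\to1$ if and only if $V/k^2\to\infty$, and $\Gamma_1\to0$ if and only if $V/k^2\to0$.*

(ii) *$\Gamma\Rightarrow\mathtt a^\tau$ if and only if*
$$V/k^2\to\tau^2\quad\text{and}\quad\max_ic_i/k\to0.\tag{2}$$

(iii) *If (2) holds and $\max_im_i/k\to0$, then for every $\mathbf t$ and every continuous $F$,*
$$\mathbb E_{n,k}\big[F(\Gamma);\ \mathbf t\subset\mathbb A\big]\to\mathbb E\Big[F(\mathtt a^\tau)\Big(\sum_{j\in I}\mathtt a^\tau_j\Big)\prod_{j\in I}(\mathtt a^\tau_j)^{d_j}\Big].\tag{3}$$

**Remarks.** 1. The limit in (3) describes the birthday tree of Camarri and Pitman [11] with weights $\mathtt a^\tau$. The product $\Pi$ used below also appears in their work.

2. The sufficiency of (2) is essentially known from work on forests with prescribed degrees [17, 18], and our argument for it uses the path picture of [3]. Marzouk [18] shows that the absence of large degrees is necessary for the coding path of a deterministic degree sequence to have a Brownian limit. Here the census is random, and necessity is deduced from the cluster sizes alone.

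*Proof.* Put $u_i=(c_i-1)/k$, so that $\sum u_i=-1$. Let
$$\Pi(t)=\mathbf 1_{\{t\le k\}}\prod_i(1+tu_i)e^{-tu_i},$$
which is nonincreasing with values in $[0,1]$. By Theorem 1(iii),
$$H_r=(1+o(1))\int_0^\infty\frac{t^{r-2}}{(r-2)!}e^{-t}\,\Pi(t)\,dt.\tag{4}$$
The function $u-\log(1+u)$ is at least $\kappa\min(u^2,|u|)$, and it is at most $u^2$ for $u\ge-1/2$. Hence, with $v=V/k^2$,
$$\mathbf 1_{\{t\le k/2\}}e^{-t^2v}\le\Pi(t)\le e^{-\kappa\min(t^2v,\,t\sqrt v)}.\tag{5}$$
Now $1-H_2$ is the conditional mean of $\sum\Gamma_j^2$, which lies between $\Gamma_1^2$ and $\Gamma_1$. This proves (i). For $r=2$ the prefactor in (4) is always at most $2$, so $V/k^2\to\infty$ implies $\Gamma_1\to1$ even when $k$ is bounded.

*Sufficiency in (ii).* We may assume the census deterministic. Put the individuals in uniform random order and repeat this order periodically along $\mathbb Z$. Let $S$ be the walk with steps $c_i-1$, and $\underline S_i=\min_{j\le i}S_j$. By Lemma 1 and Theorem 1(i), the clusters are distributed as the $k$ arcs delimited by the times at which $\underline S$ decreases. Thus $i$ and $i'$ lie in the same cluster exactly when $\underline S_{i-1}\equiv\underline S_{i'-1}\pmod k$.

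The invariance principle for sampling without replacement [8, Theorem 24.1] gives $S_{\lfloor nt\rfloor}/k\Rightarrow X_t=\tau B_t-t$, where $B$ is a periodically extended Brownian bridge. We may assume that the convergence is almost sure.

On intervals of length less than $1$, the increments of $X/\tau$ have a law absolutely continuous with respect to Wiener measure. So $X>\underline X$ at almost every time, and $X>\underline X$ throughout the interior of each interval of constancy of $\underline X$. For independent uniform times $U,U'$, one of two cases therefore occurs almost surely:

- $\underline X_U\not\equiv\underline X_{U'}\pmod1$;
- $X>\underline X$ on the closed interval joining $U$ to some integer translate of $U'$.

In the first case the sampled individuals are eventually in different clusters, and in the second they are eventually in the same cluster. The partition of every finite sample thus converges in law. By the continuity of Kingman's correspondence [4, Section 2.3], $\Gamma$ converges in law to a limit that depends only on $\tau$.

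To identify the limit, take independent Poisson variables $\xi^{(c)},\xi^{(m)}$ and $k\sim\sqrt n/\tau$. Then $(c_i)$ is multinomial and (2) holds. By [5, Proposition 1], the limit is $\mathtt a^\tau$.

*Necessity in (ii).* Suppose $\Gamma\Rightarrow\mathtt a^\tau$. Then each $\mathbb E_{n,k}H_r$ has the same limit as in the Poisson example, where $\Pi(t)\to e^{-\tau^2t^2/2}$. By (4), the method of moments and monotonicity,
$$\mathbb E_{n,k}\Pi(t)\to e^{-\tau^2t^2/2}\qquad\text{for all }t>0.$$
Taking $t$ small in (5) shows that $V/k^2$ is tight. Hence so are the random measures $\sum_iu_i^2\delta_{u_i}$. Let $\mathcal M$ be a subsequential limit in law; it is a finite random measure on $[0,\infty)$. With $f(u)=(u-\log(1+u))/u^2$ and $f(0)=1/2$, we obtain
$$\mathbb E\exp\Big(t^2\Big[\frac{\tau^2}2-\int f(tu)\,\mathcal M(du)\Big]\Big)=1\qquad\text{for all }t>0.$$
As $t\to\infty$ the integral tends to $\mathcal M(\{0\})/2$, so Fatou's lemma forces $\mathcal M(\{0\})\ge\tau^2$ almost surely. The bracket is then nonpositive, and so it vanishes almost surely. Since $f>0$, we get $\mathcal M=\tau^2\delta_0$, which gives (2).

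(iii) Along the random order, $k^{-1}\sum_{i\le nt}m_i$ has variance $O(\max m_i/k)$ given the census. It is monotone in $t$, so it converges uniformly to $t$. As clusters are arcs, $\max_j|M_j/k-\Gamma_j|\to0$.

To realize $\mathbf t\subset\mathbb A$, choose the positions of the edges of $\mathbf t$, and then attach a forest on the other $k-|I|$ clusters. By Lemma 1, the conditional probability of this event given the clusters is
$$\frac{\sum_{j\in I}M_j-|I|+1}{(k-1)_{|I|}}\prod_{j\in I}(M_j)_{d_j},$$
and (3) follows. ∎

## 4. Dependent numbers of clones and mutants

### 4.1. A necessary and sufficient condition

From now on $\pi$ is fixed, and $\pi_{c,0}>0$ for some $c\ge2$. Call an individual *ordinary* if it has no mutant child, and *special* otherwise. We introduce two hypotheses.

**(H)** For some $\theta>0$, the law $p_c=\theta^c\pi_{c,0}/g(\theta,0)$ has mean $1$ and variance $\sigma^2<\infty$.

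**(A)** $\mathbb P(\xi^{(m)}=1)>0$, and the support of $\pi$ lies in the subgroup of $\mathbb Z^2$ generated by its points with $m\le1$.

Let $h$ be the greatest common divisor of $\{c:\pi_{c,0}>0\}$. When $h=1$, the second part of (A) follows from the first.

Put $\chi(t)=(1-t^2)_+$. Under (H), for $0<y\le1$, let $x_y\in(0,\theta]$ solve
$$\sum_c(1-c)\pi_{c,0}\,x^c=\sum_{m\ge1}\sum_cc\,\pi_{c,m}\,x^cy^m\chi(yc).$$
The solution exists and is unique: on $[0,\theta]$ the left side decreases from $\pi_{0,0}$ to $0$, while the right side is nondecreasing from $0$. Our criterion is a condition of Lindeberg type.

**(L)** For every $K>0$,
$$\lim_{y\to0}\ \sum_{1\le m\le K/y}\ \sum_cc^2\,\pi_{c,m}\,x_y^c\,y^m\,e^{-y^2c^2/K}=0 .$$

**Theorem 3.** (i) *If (H) fails, then $\Gamma_1\to1$ under $\mathbb P_{n,k}$ whenever $n\to\infty$ and $k=O(\sqrt n)$.*

(ii) *Assume (H) and (A). The following are equivalent:*

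- (a) *for every $b>0$, $\Gamma\Rightarrow\mathtt a^{\sigma/b}$ under $\mathbb P_{n,k}$ whenever $k\sim b\sqrt n$;*
- (b) *for every $b>0$, the allelic tree converges in the sense of (3), with $\tau=\sigma/b$, whenever $k\sim b\sqrt n$;*
- (c) *condition (L) holds.*

**Remarks.** 1. Under independence, (H) is the tilting hypothesis of [5], with the same $\sigma$. In general it concerns the law of $\xi^{(c)}$ given $\xi^{(m)}=0$, and not the marginal law.

2. Simple moment conditions are given in Section 4.5.

3. The implication from (b) to (a) follows by taking for $\mathbf t$ a single vertex $j$ and summing over $j$, since $\sum_j\mathtt a^\tau_j=1$. The other implications are proved in Sections 4.3 and 4.4.

### 4.2. Preliminary estimates

Write
$$D=\sum_{i\text{ special}}c_i,\qquad Q=\sum_{i\text{ special}}c_i^2,\qquad V^\circ=\sum_{i\text{ ordinary}}(c_i-1)^2 .$$

**Lemma 2.** *Let $k=O(\sqrt n)$. If (H) fails, then $V/n\to\infty$. If (H) holds and $V/n\to\sigma^2$, then $Q/n\to0$.*

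*Proof.* We use a theorem of Janson [15, Theorem 11.4], in the same spirit as [1]. Consider $j$ integers with joint law proportional to $\prod\pi_{c_i,0}$ and with a prescribed sum asymptotic to $j$. The theorem says that their empirical frequencies converge to the exponential tilt of $(\pi_{c,0})$ with mean $1$ if there is one. Otherwise they converge to a probability law with mean less than $1$.

Fix $L$. On $\{V\le Ln\}$ we have $D\le k+\sqrt{kLn}=o(n)$. Given special individuals satisfying this bound, the theorem applies to the ordinary ones. Hence
$$\mathbb P_{n,k}(V\le Ln,\ V^\circ\le vn)\to0$$
for every $v<\sigma^2$ if (H) holds, and for every $v$ if it fails. Indeed, in the latter case either the limit law has infinite variance, or a positive fraction of the sum is carried by arbitrarily large terms. Both claims follow, since $Q\le2(V-V^\circ)+2k$. ∎

Together with the proof of Theorem 2(i), this establishes Theorem 3(i). We assume (H) from now on. Let $p^\lambda$ be the law proportional to $p_ce^{-\lambda c}$, and let $S^\lambda_j$ be a sum of $j$ independent variables with this law.

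**Lemma 3.** *Fix $\lambda_0>0$. There are $C_0,\kappa_0>0$ such that the following holds for $\lambda\in[0,\lambda_0]$, $a\in h\mathbb Z$ and $u=\mathbb ES^\lambda_j-a$. We have*
$$\mathbb P(S_j^\lambda=a)\le C_0\,j^{-1/2}(1+u^2/j)^{-1}.$$
*For each $L$ there is $\kappa_L>0$ such that, for large $j$ and $-L\sqrt j\le u\le\kappa_0j$,*
$$\mathbb P(S^\lambda_j=a)\ge\kappa_L\,j^{-1/2}e^{-C_0u^2/j}.$$

*Proof.* The laws $p^\lambda$, $0\le\lambda\le\lambda_0+1$, form a compact, uniformly square integrable family with a common support. Gnedenko's local limit theorem therefore holds uniformly over it. This gives the upper bound $Cj^{-1/2}$, and the lower bound for $|u|\le L\sqrt j$.

If $S_j^\lambda=a$, one half of the sum deviates from its mean by at least $|u|/2$. Apply Chebyshev's inequality to that half and the bound $Cj^{-1/2}$ to the other. This proves the first claim.

For $0\le u\le\kappa_0j$, choose $\lambda'\in[\lambda,\lambda+1]$ such that $p^{\lambda'}$ has mean $a/j$. Then $\mathbb P(S_j^\lambda=a)=e^{-jR}\,\mathbb P(S_j^{\lambda'}=a)$, where $R$ is the relative entropy of $p^{\lambda'}$ with respect to $p^\lambda$. The variances are bounded above and below, so $R\le C(\lambda'-\lambda)^2\le C(u/j)^2$. ∎

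We next define the tilting. Put $w_{c,m}=\theta^c\pi_{c,m}/g(\theta,0)$. For $0<y\le1\le s$, let
$$\mu(c,m)=w_{c,m}e^{-\lambda c}y^m,\qquad \nu(c,m)=\begin{cases}\mu(c,0),&m=0,\\ \chi(c/s)\,\mu(c,m),&m\ge1.\end{cases}$$
A star denotes restriction to $\{m\ge1\}$, and $\nu(f;B)$ is the integral of $f$ over $B$. We take for $\lambda=\lambda(y,s)\ge0$ the unique solution of
$$\psi(\lambda):=\sum_c(1-c)p_ce^{-\lambda c}=\nu^*(c).\tag{6}$$
The function $\psi$ is increasing, with $\psi(0)=0$ and $\psi'(0+)=\sigma^2$. The solution is continuous in $(y,s)$, and $x_y=\theta e^{-\lambda(y,1/y)}$.

Since $w_{c,m}\le C(\theta\vee1)^c\pi_{c,m}$, we have, as $y\to0$ and $s\to\infty$,
$$\mu(m^2;m>c)=O(y),\qquad \nu(m^2;m>\delta s)\to0\quad\text{for each }\delta>0.\tag{7}$$

A bar denotes division by the total mass of $\nu$. We write $P=\bar\nu^{\otimes n}$, with expectation $E$. By (6), $\bar\nu(c)=1-\bar\nu^*(1)$. Given the special individuals, the ordinary ones are i.i.d. with law $p^\lambda$ under $P$. If $\nu^*(1)=O(n^{-1/2})$ and there are $O(\sqrt n)$ special individuals, it follows that
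$$E\Big[\sum_{i\text{ ordinary}}c_i\ \Big|\ \text{special individuals}\Big]=n-ED+O(\sqrt n).\tag{8}$$

The next lemma shows that a second moment estimate forces most special individuals to have exactly one mutant child.

**Lemma 4.** *Assume $\mathbb P(\xi^{(m)}=1)>0$. Let $s_y\to\infty$ as $y\to0$, and let $\nu_y$ be the measure associated with $(y,s_y)$. Suppose that $\nu_y^*(c^2)\to0$ and $\nu_y(m)\ge\kappa/s_y$. Then $W=\sum_cw_{c,1}$ is finite, and*
$$\nu_y(m=1)\sim Wy,\qquad\nu_y^*(c+m)\le y^{1-o(1)},$$
$$\nu_y(m\ge2)+\nu_y(m;\ m\ge2,\ c\le s_{2y}/2)\le y^{2-o(1)}.$$

*Proof.* Put $\Lambda_y=\nu_y^*(c+m)$ and $f_y=\nu_y(m\ge2)$. By (7), $\nu^*_y((c+m)^2)\to0$. By (6) and the hypothesis, $\lambda(y,s_y)+1/s_y\le C\Lambda_y$.

Fix a small $\eta>0$. For $c\le\eta/\Lambda_{2y}$ we have $\nu_y(c,m)\le(1+C\eta)2^{-m}\nu_{2y}(c,m)$. Treating larger $c$ by Markov's inequality, we get for small $y$
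$$\Lambda_y\le(\tfrac12+C\eta)\Lambda_{2y},\qquad f_y\le(\tfrac14+C\eta)f_{2y}+\Lambda_{2y}^2 .$$
Since $\eta$ is arbitrary, iteration yields $\Lambda_y\le y^{1-o(1)}$ and $f_y\le y^{2-o(1)}$.

In particular $\Lambda_y\le y^{9/10}$ for small $y$, whence
$$\sum_{c\le\kappa y^{-9/10}}(c+1)w_{c,1}\le2y^{-1/10}.$$
Summing over dyadic ranges of $c$ shows that $W<\infty$. Dominated convergence then gives $\nu_y(m=1)\sim Wy$.

Finally let $m\ge2$ and $c\le s_{2y}/2$. If $c\le\eta m/\Lambda_{2y}$, then
$$m\,\nu_y(c,m)\le\tfrac43m(e^{C\eta}/2)^m\nu_{2y}(c,m)\le C\nu_{2y}(c,m).$$
Otherwise $m\le c\Lambda_{2y}/\eta$. So the last term in the statement is at most $Cf_{2y}+\Lambda_y\Lambda_{2y}/\eta$. ∎

### 4.3. Sufficiency of the condition

Assume (A) and (L), let $k\sim b\sqrt n$, and take $s=1/y$. By (L) and (7), $\nu^*((c+m)^2)\to0$ as $y\to0$. Hence $\lambda\to0$ and $\nu(m)\ge\kappa y$, so Lemma 4 applies. By continuity we may choose $y\asymp n^{-1/2}$ such that $n\bar\nu(m=1)=k-1$. Let $\Sigma_j=\sum_{i\le j}(c_i,m_i)$.

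*Step 1: a lower bound.* We claim that
$$P\big(\Sigma_n=(n-k,k-1)\big)\ge\kappa n^{-3/4}.\tag{9}$$
First reveal the individuals with $m_i\ge2$, and let $(D',M)$ be the sum of their offspring numbers. We have $n\bar\nu^*(c>s/4)\to0$ and $\operatorname{Var}D'=o(n)$. So by Lemma 4, with probability tending to $1$, $M\le n^{1/8}$ and $|D'-ED'|\le\sqrt n$.

On this event, the number of individuals with $m_i=1$ is conditionally binomial with mean $k-1+o(1)$. It therefore equals $k-1-M$ with probability at least $\kappa n^{-1/4}$.

Given this, their total number $D''$ of clone-children has variance $o(n)$. Each summand has mean at most $n^{o(1)}$, so $D''$ has mean $n\bar\nu(c;m=1)+o(\sqrt n)$. Hence $D=ED+O(\sqrt n)$ with conditional probability tending to $1$.

Fix $c_*$ with $\pi_{c_*,1}>0$. Let $d$ be the greatest common divisor of $h$ and the numbers $c-c_*$ with $\pi_{c,1}>0$. By (A), $c\equiv mc_*\pmod d$ on the support of $\pi$, and so
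$$n-k-D'\equiv(k-1-M)c_*\pmod d.$$
The summands of $D''$ have laws converging to $w_{\cdot,1}/W$. Thus $D''$ modulo $h$ is asymptotically uniform on the residues congruent to $(k-1-M)c_*$ modulo $d$. Consequently $h$ divides $n-k-D$ with probability $d/h+o(1)$.

By (8) and Lemma 3, the ordinary individuals then have $n-k-D$ children with probability at least $\kappa n^{-1/2}$. This proves (9).

*Step 2: upper bounds.* Reveal the individuals in the same order, and bound the largest binomial probability and the largest probability in Lemma 3. This gives
$$P(\Sigma_j=(a,\ell))\le Cn^{-3/4}\qquad(n/3\le j\le n,\ \ell\le k).\tag{10}$$
A sum of $j$ independent nonnegative variables distributed as $c$ falls $u$ below its mean with probability at most $\exp(-u^2/(2j\bar\nu(c^2)))$. Apply this to one half of the sum and (10) to the other. For $n-k\le j\le n$, $\ell\le k$ and $u\ge0$, we get
$$P(\Sigma_j=(n-k-u,\ell))\le Cn^{-3/4}e^{-\kappa u^2/n}.\tag{11}$$

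*Step 3: removing the truncation.* The law of the census is the normalized restriction of $\bar\mu^{\otimes n}$ to $\{\Sigma_n=(n-k,k-1)\}$. Write $\bar\mu=\bar\nu+\rho$, where $\rho=\min(c^2/s^2,1)\bar\mu^*$, and expand the product. By (11) and $(\sum c_i)^2\ge\sum c_i^2$, the terms containing $\rho$ have total mass at most
$$Cn^{-3/4}\sum_{j\ge1}\frac{\varepsilon_n^j}{j!},\qquad\varepsilon_n=n\,\rho(e^{-\kappa c^2/n};m\le k).$$
Condition (L) gives $\varepsilon_n\to0$. In view of (9), the law of the census is within $o(1)$ in total variation of $P(\,\cdot\mid\Sigma_n=(n-k,k-1))$.

*Step 4: conclusion.* By (9) and (10), under this conditional law each half of the census has a bounded density with respect to its law under $P$. Moreover $\bar\nu$ converges to $p\otimes\delta_0$, and $(c+m)^2$ is uniformly integrable. Applying the weak law of large numbers to each half gives $V/n\to\sigma^2$, and a union bound gives $\max(c_i+m_i)/\sqrt n\to0$. Theorem 2(iii) now yields (b). ∎

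### 4.4. Necessity of the condition

Assume (a). By Theorem 2(ii), Lemma 2 and extraction of subsequences, $Q/n\to0$ under $\mathbb P_{n,k}$, uniformly for $k/\sqrt n$ in compact subsets of $(0,\infty)$. We do not yet know how $y$ is related to the number of alleles, so we first adapt the truncation to $y$.

*Step 1: choice of $s$.* Put $\beta=\psi(1)$. The quantity $s\nu(m)$ is continuous in $s$, and it tends to $0$ with $y$, uniformly for bounded $s$. Also $s\nu(m)\ge\nu^*(c)=\psi(\lambda)$.

If $s\nu(m)<\beta$ for all $s$, then $\lambda<1$ and so $s\nu(m)\ge\kappa ys$ for large $s$, which is absurd. For small $y$ there is therefore $s=s_y$ with
$$\nu(m)=\beta/s,\qquad\lambda\le1,$$
and $s_y\to\infty$. By (7), $\nu(m^2)\le\delta\beta+o(1)$ for every $\delta>0$, so $\nu(m^2)\to0$.

*Step 2: the basic estimate.* Let $n\asymp s^2$, and put $A=1+\sum m_i$ and $v^2=EQ$. Then $EA\asymp s$ and $\operatorname{Var}A=o(s^2)$. For fixed $K'$ let
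$$F_n=\Big\{\sum_{i\le n}(c_i+m_i)=n-1,\ \ s/K'\le A\le K's\Big\}.$$
We claim that
$$\int_{F_n}\min(Q/n,1)\,d\bar\mu^{\otimes n}=o\Big(\frac1{\max(s,v)}\Big).\tag{12}$$
On $F_n\cap\{A=k\}$, the measure $\bar\mu^{\otimes n}$ is a multiple of $\mathbb P_{n,k}$. With respect to it, $P$ has density $\prod_{i\text{ special}}\chi(c_i/s)\ge(1-Q/s^2)_+$. Since $Q/n\to0$ under $\mathbb P_{n,k}$, summing over $k$ shows that the left side of (12) is $o(P(F_n))$.

By (8) and Lemma 3,
$$P(F_n)\le Cs^{-1}E\big[(1+(D-ED)^2/s^2)^{-1}\big].$$
The summands of $D$ are bounded by $s$, and $\operatorname{Var}D=(1+o(1))v^2$ because $\bar\nu^*(1)\to0$. By the Berry–Esseen theorem, $D$ lies in any given interval of length $s$ with probability at most $Cs/v$. Hence $P(F_n)\le C/\max(s,v)$, which proves (12).

*Step 3: $\nu^*(c^2)\to0$.* Suppose not, and take $n=\lceil s^2\rceil$. Along a sequence $y\to0$ we then have $v\ge\kappa s$, and we may assume that $v/s$ is bounded or tends to infinity. We show that for large $L$ the event
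$$G=\{|D-ED|\le Ls,\ \ Q\ge v^2/2,\ \ EA/2\le A\le2EA\}$$
satisfies $P(G)\ge\kappa s/v$. Note that $\operatorname{Var}Q\le s^2v^2$.

If $v/s$ is bounded, the Paley–Zygmund inequality gives $P(Q\ge v^2/2)\ge\kappa$. Chebyshev's inequality handles the other two constraints.

If $v/s\to\infty$, the Berry–Esseen theorem gives $P(|D-ED|\le Ls)\ge\kappa s/v$ for large $L$, whereas $P(Q<v^2/2)\le4s^2/v^2$. If the constraint on $A$ fails, the sum of the $m_i$ over one half of the individuals deviates from its mean by at least $\kappa s$. This has probability $o(1)$. Given that half, the constraint on $D$ holds with probability $O(s/v)$. The bound on $P(G)$ follows in this case too.

For some $n'\in[n,n+h)$, the event $G\cap\{D+A\equiv n'\bmod h\}$ still has probability at least $\kappa s/v$. Append $n'-n$ individuals; they are all ordinary with probability tending to $1$. By (8) and Lemma 3, for large $K'$,
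$$\bar\nu^{\otimes n'}(F_{n'},\ Q\ge v^2/2)\ge\kappa/v .$$
Since $\bar\mu\ge\bar\nu$, this contradicts (12).

*Step 4: $s_y\asymp1/y$.* Lemma 4 now applies. It gives $\beta/s_y\ge\nu_y(m=1)\sim Wy$, and also
$$\beta/s_y\le Cy+\nu_y(m;c>s_{2y}/2)\le Cy+o(1/s_{2y}).$$
So $a_y=1/(ys_y)$ satisfies $a_y\le C+a_{2y}/2$ for small $y$. It is locally bounded since $s_y\ge1$, and hence it is bounded.

*Step 5: large families.* Fix $K$ and take $n=\lceil ts^2\rceil$, where $t$ is a large constant. We use the elementary inequality
$$\sum_{i\text{ special}}\min(c_i^2,n)\,\mathbf 1\{Q-c_i^2\le n\}\le2\min(Q,n).\tag{13}$$
Let $1\le m\le Ks$ and $c\le\kappa_0n/4$. For $n'\in[n,n+h)$, give individual $n'$ the value $(c,m)$ and draw the others from $\bar\nu$. With probability tending to $1$, the first $n-1$ individuals satisfy
$$Q\le n,\qquad|D-ED|\le\sqrt n,\qquad EA/2\le A\le2EA,$$
and the remaining random individuals are ordinary.

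Given the special individuals, exactly one value of $n'$ requires the ordinary ones to have a number of children divisible by $h$. For that value, (8) and Lemma 3 show that $F_{n'}$ has conditional probability at least $\kappa n^{-1/2}e^{-4C_0c^2/n}$, provided $K'$ is large. Here $\kappa$ may depend on $t$, but $C_0$ and $\kappa_0$ do not.

Sum (12) over the $h$ values of $n'$, and use (13) and exchangeability. We obtain
$$\mu^*\big(\min(c^2,n)\,e^{-4C_0c^2/n};\ m\le Ks,\ c\le\kappa_0n/4\big)\to0.$$
If $t\ge8C_0K$, the integrand is at least $\kappa c^2e^{-c^2/(Ks^2)}$. If $t$ is large enough, we also have $\theta^ce^{-c^2/(Ks^2)}\le e^{-c}$ for $c>\kappa_0n/4$. Therefore
$$\mu^*\big(c^2e^{-c^2/(Ks^2)};\ m\le Ks\big)\to0\qquad\text{for every }K.\tag{14}$$

*Step 6: return to $x_y$.* By Step 4, $|\chi(yc)-\chi(c/s)|\le Cyc\,\mathbf 1_{\{c\le Cs\}}$. By (14) and (7), replacing $s$ by $1/y$ at fixed $\lambda$ therefore changes the right side of (6) by $o(y)$. That side is nonincreasing in $\lambda$, while $\psi'\ge\kappa$ on $[0,2]$. Hence $|\lambda(y,1/y)-\lambda(y,s)|=o(y)$. Since $e^{yc-y^2c^2/K}\le Ce^{-y^2c^2/(2K)}$, (14) implies (L). The proof of Theorem 3 is complete. ∎

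### 4.5. Moment conditions

**Corollary 1.** *Under (H), assertions (a) and (b) of Theorem 3 hold in each of the following cases.*

(i) *(A) holds and, for every $K$,*
$$\sum_{c\ge m\ge1}c^2\Big(\frac{K\sqrt m}{c}\Big)^m\theta^c\pi_{c,m}<\infty.$$

(ii) *$\sum c\,\theta^cy_0^m\pi_{c,m}<\infty$ for some $y_0>0$.*

**Remarks.** 1. Case (ii) has no arithmetic assumption. It contains Proposition 1 of [5], and it covers every finitely supported law satisfying (H).

2. Case (i) contains independent mutations, with probability $\varepsilon$, on a critical Galton–Watson tree whose offspring law $\varrho$ has finite variance. Indeed, for $c\ge m$ we then have $w_{c,m}=\varrho_{c+m}\binom{c+m}m\varepsilon^m\le\varrho_{c+m}(2ec/m)^m$.

3. When $\xi^{(m)}$ is bounded, case (i) asks that individuals with $m$ mutant-children have a finite tilted moment of order $2-m$.

*Proof.* (i) We have $x_y\le\theta$ and $\sup_yy^me^{-y^2c^2/K}\le(\sqrt{Km}/c)^m$. So (L) follows from (7) and dominated convergence.

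(ii) Call $(c\bmod h,\,m)$ the *class* of an individual. Ordinary individuals have class $0$. Let $r$ be the least positive value of $\xi^{(m)}$. Let $\mathcal S$ be the set of possible classes with $1\le m\le m_1$, where $m_1\ge2r$ is so large that $\mathcal S$ generates the same group $\mathcal G$ as all possible classes.

The quotient of $\mathcal G$ by the subgroup generated by one element of $\mathcal S$ is finite. It follows that for some $B$, every element of $\mathcal G$ with second coordinate at least $B$ is a sum of elements of $\mathcal S$.

Let $P_y$ make the individuals i.i.d. with law proportional to $w_{c,m}y^m$. Let $\mathcal E$ be the event that their classes add up to $(n-k\bmod h,\,k-1)$. Choose $y\asymp n^{-1/(2r)}$ so that the individuals with class in $\mathcal S$ have on average $k-1-B$ mutant-children in total. The expected number of other special individuals is $o(1)$.

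Round down the expected counts of the classes in $\mathcal S$, and write the remainder as a sum of boundedly many elements of $\mathcal S$. This produces counts that realize $\mathcal E$ and lie within $O(1)$ of their means. Each class in $\mathcal S$ has probability at least $n^{-C}$, so Stirling's formula gives $P_y(\mathcal E)\ge n^{-C}$.

On the other hand, $P_y(\max m_i>m_0)\le Cn(y/y_0)^{m_0}$. For a large constant $m_0$, we thus have $\max m_i\le m_0$ with high probability under $P_y(\,\cdot\mid\mathcal E)$. Given the classes, the $c_i$ of the special individuals are then independent, with laws in a fixed finite family of integrable laws. So $D/k$ is tight and their maximum is $o(k)$, whence $Q/n\to0$.

It remains to condition on $\sum c_i=n-k$. By Lemma 3 with $\lambda=0$, this event has probability at least $\kappa/\sqrt n$. Given the special individuals and either half of the ordinary ones, it has probability at most $C/\sqrt n$. We conclude as in Step 4 of Section 4.3. ∎

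## 5. Other regimes created by dependence

We now show what can happen when (L) fails. Each example is specified by $p$ and by the weights $w_{c,m}$ for $m\ge1$. Taking $\pi_{c,m}$ proportional to $\theta^{-c}w_{c,m}$, with $\theta$ large, turns it into a subcritical reproduction law.

**Proposition 1.** *Assume (H), $h=1$ and $\xi^{(m)}\le1$. Let $a>0$.*

(i) *If $w_{c,1}\sim ac^{\gamma-2}$ with $\gamma>0$, and $k\sim b\sqrt n$, then (3) holds with $\tau^2=(1+\gamma)\sigma^2/b^2$.*

(ii) *Suppose $w_{c,1}=ae^{\lambda c}$ with $\lambda>0$, and let $1-\alpha$ be the mean of $p^\lambda$. Let $k\to\infty$ with $k=o(n)$. Then $\Gamma_1\to1$ if $k/n^{2/3}\to0$, and $\Gamma_1\to0$ if $k/n^{2/3}\to\infty$. If $k\sim bn^{2/3}$, then (3) holds with $\tau^2=2\alpha^2/b^3$.*

**Remark.** In (ii), the generating function of $\xi^{(c)}$ has a pole at its radius of convergence, so $\xi^{(c)}$ has a critical tilt with finite variance. Every hypothesis of [5, Proposition 1] other than independence holds, and yet its conclusion fails.

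*Proof.* There are exactly $\ell=k-1$ special individuals.

(i) Let $G_j=\sum_cc^jw_{c,1}e^{-\lambda c}$. As $\lambda\to0$,
$$G_1/G_0\to\infty,\qquad G_2/G_1\sim\gamma/\lambda,\qquad G_4/G_1=O(\lambda^{-3}).$$
Take independent variables, of which $n-\ell$ have law $p^\lambda$ and $\ell$ have law $w_{c,1}e^{-\lambda c}/G_0$. Choose $\lambda$ so that their sum has mean $n-\ell$. Then $\lambda\to0$ and $\ell G_1/G_0\sim\sigma^2n\lambda$, so $\lambda\sqrt n\to\infty$.

It follows that $Q$ has mean asymptotic to $\gamma\sigma^2n$, and that $\sum_{i\text{ special}}c_i^4$ has mean $O(n\lambda^{-2})=o(n^2)$. Hence $Q/n\to\gamma\sigma^2$, $D/n\to0$, $\operatorname{Var}D=O(n)$ and $\max c_i/\sqrt n\to0$.

By Lemma 3, the event $\sum c_i=n-k$ has probability at least $\kappa/\sqrt n$. As in the proof of Corollary 1, the convergences survive conditioning on it. Thus $V/n\to(1+\gamma)\sigma^2$, and Theorem 2 applies.

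(ii) Here $\mathbb P_{n,k}(D=u)$ is proportional to
$$\binom{u+\ell-1}{\ell-1}\mathbb P(S^\lambda_{n-\ell}=n-k-u).$$
The binomial coefficient lies between $1$ and $e^{o(n)}$, and $p^\lambda$ has exponential moments. Therefore $D/n\to\alpha$. Given $D$, tilt the ordinary individuals so that their mean matches their prescribed sum. Lemma 3 then shows that $V^\circ/n$ is tight.

Given $D$, the special individuals form a uniform composition of $D$ into $\ell$ nonnegative parts. Two of the parts have joint factorial moment of orders $i,j$ equal to $i!\,j!\,(D)_{i+j}/(\ell+i+j-1)_{i+j}$. By Chebyshev's inequality $Q\sim2D^2/\ell$, and so $V\sim2\alpha^2n^2/k$. Moreover $\sum_{i\text{ special}}c_i^4$ has mean $O(n^4/k^3)$, which is $o(k^4)$ when $k\asymp n^{2/3}$. Theorem 2 gives the three claims. ∎

We end with two examples on the sharpness of the hypotheses.

**Example 1.** The order $2-m$ in Corollary 1 cannot be lowered. For $m=1$ this follows from Proposition 1(i). For a given $m\ge2$, take $h=1$, $w_{0,1}=1$ and $w_{c,m}=c^{m-3}$ for $c\ge1$, with no other special weights. All moments of order less than $2-m$ are finite. But (6) gives $\lambda(y,1/y)=O(y)$, so the sum in (L) is at least $\kappa y^m\sum_{c\le1/y}c^{m-1}$, which does not tend to $0$.

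**Example 2.** Hypothesis (A) cannot simply be dropped from Theorem 3. Take $p_0=p_2=1/2$, $w_{0,1}=1$, and $w_{c,3}=c^{-1/2}$ for odd $c$. Then (L) holds, by the proof of Corollary 1(i).

Let $k\sim b\sqrt n$ with $n-k$ odd, so that the number $j$ of individuals with $m_i=3$ is at least $1$. Divide the weights $\prod w_{c_i,m_i}$ by $\binom n{k-1}$. By the Gaussian bound for binomial probabilities, the censuses with a given $j$ have total weight at most $Cn^{-1/2}(Cn^{-1/4})^j/j!$. Those with $j=1$ and $\max c_i\ge\sqrt n$ have weight at least $\kappa n^{-3/4}$. So (2) fails.

Theorem 2 remains a necessary and sufficient criterion in all these situations. We do not have an explicit criterion on $\pi$, in the style of (L), when (A) fails or when the limiting parameter differs from $\sigma/b$.

## References

[1] Addario-Berry, L., Brandenberger, A., Hamdan, J. and Kerriou, C. (2022). Universal height and width bounds for random trees. *Electron. J. Probab.* **27**.

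[2] Aldous, D. and Pitman, J. (1998). The standard additive coalescent. *Ann. Probab.* **26** 1703–1726.

[3] Bertoin, J. (2000). A fragmentation process connected to Brownian motion. *Probab. Theory Related Fields* **117** 289–301.

[4] Bertoin, J. (2006). *Random Fragmentation and Coagulation Processes*. Cambridge Univ. Press.

[5] Bertoin, J. (2009). The structure of the allelic partition of the total population for Galton–Watson processes with neutral mutations. *Ann. Probab.* **37** 1502–1523.

[6] Bertoin, J. (2010). A limit theorem for trees of alleles in branching processes with rare neutral mutations. *Stochastic Process. Appl.* **120** 678–697.

[7] Berzunza Ojeda, G., Holmgren, C. and Thévenin, P. Convergence of trees with a given degree sequence and of their associated laminations. arXiv:2111.07748.

[8] Billingsley, P. (1968). *Convergence of Probability Measures*. Wiley.

[9] Blancas, A., Fittipaldi, M. C. and Hernández-Torres, S. Scaling limits for allelic subfamilies in a mother-dependent multitype branching process. arXiv:2504.20030.

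[10] Blancas, A. and Rivero, V. (2018). On branching process with rare neutral mutation. *Bernoulli* **24**.

[11] Camarri, M. and Pitman, J. (2000). Limit distributions and random trees derived from the birthday problem with unequal probabilities. *Electron. J. Probab.* **5**.

[12] Chaumont, L. and Liu, R. (2016). Coding multitype forests: application to the law of the total population of branching forests. *Trans. Amer. Math. Soc.* **368**.

[13] Dan, V. Limits of biconditioned Bienaymé–Galton–Watson trees. arXiv:2507.22135.

[14] Ewens, W. J. (1972). The sampling theory of selectively neutral alleles. *Theoret. Population Biology* **3** 87–112.

[15] Janson, S. (2012). Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation. *Probab. Surv.* **9** 103–252.

[16] Kortchemski, I. and Marzouk, C. (2023). Large deviation local limit theorems and limits of biconditioned planar maps. *Ann. Appl. Probab.* **33** 3755–3802.

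[17] Lei, T. (2019). Scaling limit of random forests with prescribed degree sequences. *Bernoulli* **25**.

[18] Marzouk, C. On scaling limits of random trees and maps with a prescribed degree sequence. arXiv:1903.06138.

[19] Pitman, J. (2006). *Combinatorial Stochastic Processes*. Lecture Notes in Math. **1875**. Springer.
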